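\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}
\newcommand{\bl}{\mathbb L}
\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\sce}{\mathscr E}
\newcommand{\scf}{\mathscr F}
\newcommand{\scn}{\mathscr N}
\newcommand{\sco}{\mathscr O}
\newcommand{\scv}{\mathscr V}
\newcommand{\scw}{\mathscr W}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
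\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vd}{Vd}

\title[Optimal error terms for Hurwitz stacks]{Optimal error terms for low degree Hurwitz stacks in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $d=3,4,5$, we show that the class of the Hurwitz stack of degree $d$, genus $g$ covers of $\bp^1$ agrees with its stable value up to codimension $g/3$, $g/3$, $2g/15$ respectively, minus a constant. For simply branched covers in characteristic $0$, all three slopes are optimal. In degree $3$ we also compute the second order term, with an optimal remainder.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how fast the classes of low degree Hurwitz stacks stabilize in the Grothendieck ring. Fix $3\le d\le5$ and a field $k$ of characteristic not dividing $d!$. Let $\cR$ be an \emph{allowable} collection of ramification profiles: a set of partitions of $d$ which contains $(2,1^{d-2})$ and is closed under refinement. Let $\Hur^{\cR}_{d,g}$ be the stack of smooth genus $g$, degree $d$ covers of $\bp^1$ with Galois group $S_d$ and all profiles in $\cR$. We write $\Hur^s_{d,g}$ in the simply branched case and $\Hur_{d,g}$ when every profile is allowed. These stacks have dimension
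\[n:=2g+2d-2.\]
Landesman, Vakil and Wood \cite[Thm.\ 10.5]{LVW} proved that $\{\Hur^\cR_{d,g}\}\bl^{-n}$ converges to
\[A_\cR:=\frac1{1-\bl^{-1}}\prod_{x\in\bp^1}\Big((1-\bl^{-1})\sum_{R\in\cR}\bl^{-r(R)}\Big),\]
where $r(R)$ is $d$ minus the number of parts of $R$. Up to constants, their error has codimension $g/4$, $g/12$, $g/40$ for $d=3,4,5$. We raise these to $g/3$, $g/3$, $2g/15$. Below, $O(\bl^a)$ denotes a class of dimension at most $a+C$, for an absolute constant $C$.

\begin{theorem}[Theorem A]\label{A}
For every allowable $\cR$,
\[\{\Hur^\cR_{d,g}\}=A_\cR\bl^n+\begin{cases}O(\bl^{5n/6})&\text{if }d=3,4,\\ O(\bl^{14n/15})&\text{if }d=5.\end{cases}\]
\end{theorem}

For $f\in\bz((\bl^{-1/3}))$, let $[f]_\bz$ be the sum of the terms with integer exponent. In Euler products we treat $\bl^{1/3}$ as a monomial, so $\prod_{x\in\bp^1}(1-\bl^{-a})=(1-\bl^{-a})(1-\bl^{1-a})$.

\begin{theorem}[Theorem B]\label{B}
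In degree $3$,
\begin{align*}
\{\Hur_{3,g}\}&=(1+\bl^{-1})(1-\bl^{-3})\bl^n-(1-\bl^{-2})\sum_{5g+7\le3j\le5g+11}\bl^j+O(\bl^{2n/3}),\\
\{\Hur^s_{3,g}\}&=(1-\bl^{-2})\bl^n-\left[\frac{\bl^{(5g+11)/3}\prod_{x\in\bp^1}y^s}{(1-\bl^{-1/3})(1-\bl^{-2/3})(1-\bl^{-1})}\right]_\bz+O(\bl^{2n/3}),
\end{align*}
where $y^s=(1-\bl^{-1})(1+\bl^{-1}-\bl^{-5/3}-\bl^{-2})$.
\end{theorem}

Both second order terms begin with $-\bl^{\lfloor(5g+11)/3\rfloor}$, so $5/6$ is the exact exponent in degree $3$. Theorem B proves \cite[Conj.\ 1.12]{LVW} for all large $g$, and gives the expansion to codimension $n/3$ asked for in \cite[Rem.\ 1.14]{LVW}.

The exponents $2/3$, $5/6$, $14/15$ of the remainders in degrees $3,4,5$ equal $1-\delta$, where
\[\delta:=\frac{6-d}{3d}.\]
None of them can be lowered, even by adding more terms.

\begin{theorem}[Theorem C]\label{C}
Suppose $k$ has characteristic $0$. For all $g$ in an infinite arithmetic progression and every $f\in\bz((\bl^{-1}))$, the class $\{\Hur^s_{d,g}\}-f$ has dimension at least $(1-\delta)n-5$.
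\end{theorem}

\subsection{Motivation and earlier work}
\subsubsection{Arithmetic}
The number of cubic fields of discriminant at most $X$ has a second order term of size $X^{5/6}$ \cite{BST,TT}, with remainder $O(X^{2/3+\epsilon})$ \cite{BTT}. Following Zhao \cite{Zhao}, analogs over $\mathbb F_q(t)$ were proved by Kural \cite{Kural} and Ahlquist \cite{Ahl}. Theorem B is the motivic counterpart of these results. Neither kind of statement implies the other.

\subsubsection{Topology}
The stable homology of Hurwitz spaces was computed by Landesman and Levy \cite{LL}. Using explicit stable ranges, Ma \cite{Ma} bounds the error exponent by $0.886$ for quintic function fields of squarefree discriminant, when $q$ is large. This is smaller than $14/15$. There is no conflict: the classes behind Theorem C have Hodge type $(1,p)$, so they have dimension at least $p$ but weight only $p+1$.

\subsubsection{Algebraic geometry}
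Canning and Larson \cite{CL} approximate the Hurwitz stacks of degrees $4$ and $5$ by open subsets of vector bundles, up to codimension about $g/4$ and $g/5$. We use their estimate in degree $5$. In degree $4$, Theorem A goes past that range, because of a cancellation between strata.

\subsection{A remaining question}
Theorem C concerns only simply branched covers in characteristic $0$. We do not prove lower bounds for $d=4,5$ in the other cases.

\begin{question}
What is the exact error exponent for $\Hur_{4,g}$ and $\Hur_{5,g}$?
\end{question}

\subsection{Idea of the proof}
Covers are sections of a vector bundle on $\bp^1$. Once we mark suitable flags at a bad fiber, being bad is a linear condition. We sieve with these conditions by the triangular method of Vakil and Wood \cite{VW}. The most expensive is a triple ramification point, which lowers the dimension by $1$ and imposes $1/\delta$ linear conditions. About $n$ conditions are available, so we can hope to reach codimension $\delta n$.

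To get there, we bound the locus where the conditions are dependent. We use a Petri map argument, similar in spirit to \cite{LLi}, followed by a degeneration to a Borel fixed flag. One contribution survives, from covers containing a section. In degree $3$ it gives the second order term, much as in the slicing method of \cite{BST}. In degree $4$ it vanishes by a motivic form of Siegel's mean value theorem.

For Theorem C, we write down a logarithmic top form with only about $\delta n$ poles through any point. Affineness prevents its class from cancelling in the Hodge--Deligne polynomial.

\subsection{Outline of the paper}
Section \ref{s:back} recalls the parametrizations, and Section \ref{s:local} linearizes the local conditions. We define marked bundles in Section \ref{s:marked} and bound the bad loci in Section \ref{s:codim}. Theorems A, B and C are proved in Sections \ref{s:main}, \ref{s:three} and \ref{s:opt}.

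\subsection{Notation}
We use the ring of \cite[Def.\ 2.6]{LVW}. It is obtained from the Grothendieck ring by identifying the source and target of universally bijective maps, inverting $\bl$, and completing along the dimension filtration. For a constructible function $f$, $\int_X f$ means $\sum_a a\{f=a\}$. Pointwise statements refer to geometric points. A class or locus is \emph{negligible} if it is $O(\bl^{(1-\delta)n})$, and $\equiv$ is equality up to negligible classes. The signs $\lesssim,\gtrsim$ denote inequalities up to an absolute additive constant, and $a^+=\max(a,0)$. We may assume throughout that $g$ is large.

\section{Background: parametrizations of low degree covers}\label{s:back}

For $d=3,4,5$, take vector spaces $E,F$ with $\dim E=d-1$ and $\dim F=0,2,5$. Put
\[V=\Sym^3E\otimes\det E^\vee,\qquad F^\vee\otimes\Sym^2E,\qquad \wedge^2F\otimes E\otimes\det E^\vee\]
respectively. Let $G\subset\mathrm{GL}(E)\times\mathrm{GL}(F)$ be defined by $\det_F=\det_E^{d-3}$, and let $\fg$ be its Lie algebra. Then $m:=\dim V=\dim G=4,12,40$. A central $\mathbb G_m$ acts with weight $1$ on $V$ and weight $m/(2d-2)$ on $E$. We use the following facts from \cite[Prop.\ 4.8, Lem.\ 7.12, Lem.\ 9.4, Cor.\ 9.7]{LVW}.
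\begin{enumerate}
\item[(F1)] The stack of Gorenstein covers of degree $d$ is open in $[V/G]$. For a cover $\rho$, the bundle $\sce$ associated to $E$ is the trace zero part of $\rho_*\omega_\rho$, and $\scf=\ker(\Sym^2\sce\to\rho_*\omega_\rho^2)$.
\item[(F2)] Automorphism groups of $G$-bundles on $\bp^1$ are special. So the classes below can be computed on schemes, one bundle at a time.
\item[(F3)] For $d=5$, the covers whose $G$-bundle $P$ has $H^1(V_P)\ne0$ have codimension at least $n/10-16$ in $\Hur_{5,g}$. This is due to \cite{CL}.
\item[(F4)] Smooth connected covers with Galois group other than $S_d$ or $D_4$ have dimension at most $n/2$.
\end{enumerate}

Let $\Bun$ be the stack of $G$-bundles $P$ on $\bp^1$ with $\deg\sce=n/2$. Then $\deg V_P=n$. Let $\Delta(v)$ be the determinant of $\fg\to V$, $X\mapsto Xv$. It is nonzero exactly on the orbit of \'etale covers. Call $v\in H^0(V_P)$ \emph{nondegenerate} if $\Delta(v)$ is not identically zero. Put $J=V[t]/(t^2)$. The next observation is standard for quasimaps; compare \cite{Chang}.

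\begin{lemma}\label{smooth}
The stack of nondegenerate pairs $(P,v)$ is smooth of dimension $n$. Restriction to first order neighborhoods of distinct points gives a smooth map to a product of copies of $[J/G(k[t]/t^2)]$.
\end{lemma}
\begin{proof}
The tangent complex $\fg_P\to V_P$ is injective with torsion cokernel of length $n$. The obstruction spaces are $H^1$ of twists of this cokernel, so they vanish.
\end{proof}

For a partition $R=(r_p)$, let $O_R\subset V$ be the orbit of $C_R=\prod_pk[y_p]/(y_p^{r_p})$. By (F1), a point $v_0\in O_R$ has stabilizer $\Aut C_R$, and
\begin{equation}\label{T1}
V/\fg v_0=T^1(C_R)=\bigoplus_pk[y_p]/(y_p^{r_p-1}).
\end{equation}
Thus $O_R$ has codimension $r(R)$. For $r_p\ge2$, let $\xi_p\in V^\vee$ be the constant term of the $p$th component. The jet $v_0+tv_1$ defines a curve singular at $p$ exactly when $\xi_p(v_1)=0$. Call a jet \emph{allowed} if $v_0\in O_R$ for some $R\in\cR$ and it has no singular point.

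\begin{lemma}\label{rest}
The complement of $\bigcup_RO_R$ has codimension at least $4$ in $V$.
\end{lemma}
\begin{proof}
It suffices to count points over $\mathbb F_q$. Put $u=1/q$. If $R$ has $t_r$ parts equal to $r$, then
\[\frac{\#O_R(\mathbb F_q)}{\#G(\mathbb F_q)}=\prod_{r\ge2}\frac{u^{(r-1)t_r}}{(1-u)\cdots(1-u^{t_r})}.\]
Modulo $u^4$, the sum over $R$ is $1+u+2u^2+2u^3$, $1+u+3u^2+4u^3$, or $1+u+3u^2+5u^3$. In each case this agrees with $q^m/\#G(\mathbb F_q)$.
\end{proof}

\section{Linearizing the local conditions}\label{s:local}

In this section, we cut the jets which are not allowed into open pieces of families of linear spaces.

\begin{definition}
A \emph{linear condition} $\tau$ consists of a smooth equidimensional quasi-projective $G$-variety $B_\tau$, on which the center acts trivially, and equivariant subbundles $Y\subset T\subset B_\tau\times V$ with $\fg Y_b\subset T_b$. Put $\Lambda_\tau=Y+tT\subset B_\tau\times J$. Let $c(\tau)$ be the corank of $\Lambda_\tau$, and put $\gamma(\tau)=c(\tau)-\dim B_\tau-1$.
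\end{definition}

\begin{proposition}\label{tree}
There is a finite rooted tree of linear conditions, with invariant dense open subsets $\Lambda_\tau^\circ\subset\Lambda_\tau$, such that:
\begin{enumerate}
\item At the root, $\Lambda=J$ and $\Lambda^\circ$ is the set of allowed jets.
\item Each child $\tau'$ of $\tau$ has an equivariant map $B_{\tau'}\to B_\tau$ carrying $\Lambda_{\tau'}$ into $\Lambda_\tau$. The map $\coprod_{\tau'}\Lambda^\circ_{\tau'}\to\Lambda_\tau\setminus\Lambda_\tau^\circ$ is universally bijective, so $\gamma(\tau')>\gamma(\tau)$.
\item Away from the root, $\gamma(\tau)\ge1$ and $\gamma(\tau)\ge\delta c(\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over the prime field. Partition the jets which are not allowed into the following pieces:
\begin{itemize}
\item $v_0=0$;
\item $v_0\ne0$ lies in no $O_R$;
\item $v_0\in O_R$ with $R\notin\cR$;
\item $v_0\in O_R$ with $R\in\cR$, with one singular point of given multiplicity, or with two singular points.
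\end{itemize}
Each has codimension at least $2$. The first is linear, with $c=m$ and $\gamma=m-1$. For a piece with one singular point $p$ and a second nonreduced point $p'$, we first ignore the requirement that $p'$ be nonsingular.

\emph{Pieces of codimension at least $4$.} Such a piece is given by an invariant condition on $v_0\ne0$ and a condition $v_1\in T(v_0)$, where $T(v_0)$ is linear of codimension at most $2$. Let $B$ be the set of lines $kv_0$, cut into smooth invariant parts. Take $\Lambda=kv_0+tT$ and $\Lambda^\circ=\{v_0\ne0\}$, with a single child $tT$, which is a leaf. Here $\gamma\ge3\ge\delta(m+2)\ge\delta c$. Passing to the child adds $1$ to both $\gamma$ and $c$.

\emph{The other pieces.} By Lemma \ref{rest}, these lie over an orbit $O_R$. Fix $v_0\in O_R$. Let $\lambda$ be the rational cocharacter of $\Aut C_R$ giving each $y_p$ weight $-1/r_p$. As an exception, if one of two double points is singular, give the other a very small negative weight. Let $H$ be the parabolic with Lie algebra $\fg_{\le0}$, let $L$ be its Levi subgroup, and put $Y=V_{\le0}$.

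Derivations of $C_R$ have weights $\le0$, and \eqref{T1} has positive weights. Hence $\fg_{\le0}v_0=Y$. So $Lv_0$ is open in $V_0$, and $Hv_0$ is its preimage in $Y$, since unipotent orbits are closed. Moreover $G\times^HHv_0$ is $O_R$, or in the exceptional case its double cover choosing $p$. The stabilizer of $v_0$ in $L$ is a finite extension of a torus. So $Lv_0$ is affine, and is the nonvanishing locus of a semi-invariant. It is therefore the semistable locus for a character of $L$.

From (F1), the weights of $\lambda$ in the cases we need are
\[\begin{array}{c|ccc}
R&E&F\ (d=4)&F\ (d=5)\\\hline
(2,1^{d-2})&\frac12(1,0,\dots)&\frac12(1,0)&\frac12(1,1,0,0,0)\\
(3,1^{d-3})&\frac13(2,1,0,\dots)&\frac13(2,1)&\frac13(2,2,1,1,0)\\
(2,2,1)&\frac12(1,1,0,0)&&\frac12(2,1,1,0,0).
\end{array}\]
A singular point $p$ in one of these pieces has $r_p\le3$. By the first two rows, the top weight space of $V$ is a line, dual to $\xi_p$. This persists under the small perturbation in the exceptional case. So $\ker\xi_p$ is $H$-stable. It contains $\fg v_0$, and hence $\fg Y$. Take $B=G/H$, with $T=\ker\xi_p$ if a singular point is prescribed and $T=V$ otherwise. Let $\Lambda^\circ$ be the part over $Hv_0$.

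For the children, we use the Hesselink stratification (\cite{Hes}, \cite[\S12]{Kir}; see also \cite[\S2]{Hos}). It writes the unstable locus of an $L$-module as a finite disjoint union of injective images of varieties $L\times^{H'}Y'^{ss}$. Here $H'$ is parabolic, $Y'$ is an $H'$-stable subspace, and $Y'^{ss}$ is the preimage of a semistable locus in a quotient module for the Levi subgroup of $H'$. Apply this to $V_0$, pull back to $H$ and $Y$, keep $T$, and repeat.

All these vertices have a flag variety as base, so $c\le\gamma+2$, $\gamma+5$, $\gamma+17$ for $d=3,4,5$. This gives (3), unless $d=5$ and $\gamma=1$. In that case the three rows of the table give $c=11,15,14$, which suffices.

Finally, where we ignored $p'$, remove from $\Lambda^\circ$ the locus where $p'$ is singular too. Add that locus as a further child, using the construction for codimension at least $4$.
\end{proof}

\section{Defining stacks of marked bundles}\label{s:marked}

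A \emph{type} $\mu$ is a finite set of colors, each with a positive multiplicity and a non-root vertex of the tree. A \emph{marked bundle} $\bP$ of type $\mu$ consists of $P\in\Bun$, distinct points of $\bp^1$ colored with these multiplicities, and a point of $P_x\times^GB_\tau$ at each point $x$ with vertex $\tau$. Points of the same color are unordered. Let $c(\mu)$ and $\gamma(\mu)$ be the sums over the points.

The linear conditions cut out a subsheaf $\scv\subset V_P$ of rank $m$, with
\[\chi:=\chi(\scv)=n+m-c(\mu).\]
Write its splitting type as $s_1\le\dots\le s_m$. Marked bundles form a smooth stack $\Bun_\mu$, whose dimension $D_\mu$ satisfies $D_\mu+\chi=n-\gamma(\mu)$. By Lemma \ref{smooth}, the pairs $(\bP,v)$ with $v\in H^0(\scv)$ nondegenerate have dimension at most $n-\gamma(\mu)$. They are negligible if $\gamma(\mu)>\delta n$. Otherwise $\chi\ge0$, and Proposition \ref{tree}(3) gives
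\begin{equation}\label{budget}
D_\mu+(1-\delta)\chi\le(1-\delta)n.
\end{equation}
So it suffices to save $\delta\chi$ dimensions on each type.

Suppose $d\le4$, and let $\ell$ be a section of $\bp\sce\to\bp^1$. Evaluation along $\ell$ gives a sequence
\[0\to\scv_\ell\to\scv\to\scn_\ell\to0\]
with $\scn_\ell$ locally free of rank $d-2$. Call $\ell$ \emph{good} if $H^1(\scv_\ell)=0$. Let $\Bun'_\mu$ be the stack of pairs $(\bP,\ell)$. For $d=5$ we take $\Bun_\mu'$ to be empty. Put $\nu=2$ if $d=4$ and $\nu=1$ otherwise.

\begin{definition}
Let $\Omega\subset\Bun_\mu$ be the locus where $H^1(\scv)=0$ or a good $\ell$ exists. Let $\Omega_0\subset\Omega$ be the locus $s_\nu\ge-1$. A nondegenerate pair $(\bP,v)$ is \emph{ordinary} if $\bP\in\Omega$ and $v$ vanishes on no good $\ell$. It is \emph{exact} if its jets lie in $\Lambda_\tau^\circ$ at the marked points and are allowed elsewhere. Let $W_\mu$ be the locus of ordinary pairs, and $W_\mu^\circ$ that of ordinary exact pairs.
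\end{definition}

If $\ell$ is good, then $H^0(\scv^\vee\otimes\omega_{\bp^1})=H^0(\scn_\ell^\vee\otimes\omega_{\bp^1})$. This has two consequences. If $H^1(\scv)\ne0$, there is at most one good $\ell$. On $\Omega\setminus\Omega_0$ we have $H^0(\scn_\ell)=0$, so $W_\mu$ lies over $\Omega_0$.

\section{Codimension bounds}\label{s:codim}

In this section $\gamma(\mu)\le\delta n$. For a locus in either $\Bun_\mu$ or $\Bun'_\mu$, \emph{codimension} means $D_\mu$ minus its dimension.

\subsection{Bounding splitting loci}
Let $Q$ be either $G$ or, when $d\le4$, the stabilizer of a point of $\bp E$. Accordingly we work on $\Bun_\mu$ or $\Bun'_\mu$. Filter $V$ trivially in the first case, and by order of vanishing at the point in the second. Let $\scn_0,\scn_1,\dots$ be the graded pieces of the induced filtration of $\scv$. Choose a Borel subgroup inside $Q$. The weights of $V$ have multiplicity one. For an integer function $s$ on these weights and a positive root $\alpha$, put
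\[u_\alpha=\max_w\big(s(w+\alpha)-s(w)\big),\qquad u=\sum_{\alpha>0}u_\alpha.\]

\begin{lemma}\label{petri}
Let $Z$ be an irreducible locus on which the $\scn_i$ have constant splitting types. Then $Z$ has codimension $\gtrsim u$ for some function $s$ with the following properties. Its values on $\operatorname{gr}^iV$ list the splitting type of $\scn_i$, and it is nondecreasing along positive roots of the Levi subgroup of $Q$.

If $Q=G$, let $\rho(i)$ be the codimension of the space of elements of $\fg$ which lower the Harder--Narasimhan filtration by at most $i$, on the generic fiber of $\scv$ at a general point of $Z$. Then $Z$ has codimension at least $\sum_{i\ge1}\rho(i)$, and $\rho(i)\ge\#\{\alpha:u_\alpha>i\}$.
\end{lemma}
\begin{proof}
We bound the tangent space of the reduced locus $Z$ at a general point. Put $\mathscr A=\mathscr{E}nd(\bigoplus\scn_i)$, filtered by the degrees of its summands. The ambient stack is smooth of dimension $D_\mu+\chi(\fg_P/\mathfrak q_P)$.

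Along $Z$ the $\scn_i$ deform flatly. Moving a marking by $X\in\fg$ has this property only if $X$ maps each $\scn_i$ into $\scn_{i-1}$. Let $\mathscr T\subset\fg_P/\mathfrak q_P$ be the subsheaf of elements which do so. Flatness imposes at least as many conditions as the colength of $\mathscr T$. This leaves dimension at most $D_\mu+\chi(\mathscr T)$.

Next, the deformation of $\bigoplus\scn_i$ along $Z$ is trivial. Let $D$ be the divisor of marked points. Regluing by $H^1(\mathfrak q_P(-2D))$ preserves flatness, so the number of further conditions is at least the rank of $H^1(\mathfrak q_P(-2D))\to H^1(\mathscr A)$. Let $\rho(i)$ be the generic rank of $\mathfrak q_P(-2D)\to\mathscr A/\mathscr A^{\ge-i}$. Choosing summands of $\mathscr A$ greedily from the lowest degree, we obtain a direct summand onto which $\mathfrak q_P(-2D)$ maps generically surjectively, with $\rho(i)$ line bundles of degree $<-i$. The map on $H^1$ is then onto. Hence
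\[\dim Z\le D_\mu+\chi(\mathscr T)-\sum_{i\ge1}\rho(i).\]
Since $\mathscr T\subset\mathscr A$, its degree is at most the sum of the degrees of the induced filtration on its generic fiber.

These bounds depend only on the Harder--Narasimhan flags in the generic fibers of the $\scn_i$. They are invariant under the Levi subgroup, and specializing the flags only weakens them. By Borel's fixed point theorem, we can specialize to Borel fixed flags. These are given by a function $s$ as in the statement. For such flags, the root vector of $-\alpha$ has degree $-u_\alpha$, because its nonzero matrix coefficients on $V$ are among $\pm1,\pm2,\pm3$. So the roots in the Levi subgroup contribute $\gtrsim\sum u_\alpha$ through $\rho$, and the other roots do so through $\mathscr T$.
\end{proof}

Let $x$ be the value of $s$ on the lowest weight, which is the least degree in $\scn_0$. We now bound $\chi=m+\sum_ws(w)$.

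For $d=5$, the lowest weight is $e_1\otimes f_1\wedge f_2$. Reach the others using the roots $e_i-e_1$ and $f_j-f_1,f_j-f_2$ with $j\ge3$, averaging over the two ways to reach $f_i\wedge f_j$ for $i,j\ge3$. Each of these roots is used $10$ or $8$ times, so
\begin{equation}\label{lp5}\chi\lesssim40x+10u.\end{equation}

For $d=3$, call the values of $s$ in order $x,z,z',z''$. Each exceeds the previous one by at most $u$, so
\begin{equation}\label{lp3}
\chi\lesssim x+3z+3u,\qquad\chi\lesssim2x+2z'+2u,\qquad\chi\lesssim3x+z''+3u.
\end{equation}

For $d=4$, let $a_{ij}$ be the values of $s$ on the coefficients of the lower of the two conics. Those on the other conic are at most $a_{ij}+u_F$, where $u_F$ belongs to the root of $\mathrm{GL}(F)$. Here $a_{11}=x$; put $z=a_{12}$ and $z'=a_{22}$. Bounding $a_{13},a_{22},a_{23},a_{33}$ by $x+u_{13}$, $z+u_{12}$, $z+u_{13}$, $z+u_{13}+u_{23}$ gives
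\begin{equation}\label{lp4a}\chi\lesssim4x+8z+2u_{12}+6u_{13}+2u_{23}+6u_F.\end{equation}
We have $u_{12}\ge z-x$ and $u_{23}\ge0$. This gives the first of the inequalities
\begin{equation}\label{lp4}\chi\lesssim8x+4z+6u,\qquad\chi\lesssim10x+2z'+6u.\end{equation}
For the second, bound $a_{12},a_{13},a_{23},a_{33}$ by $x+u_{12}$, $x+u_{13}$, $x+u_{12}+u_{13}$, $x+u_{12}+u_{13}+u_{23}$.

Put $\sigma(x)=\max((\nu-1)x,\nu x)$. On $\Bun'_\mu$, let $\zeta$ be the least degree in the $\scn_i$ with $i\ge1$. Every summand of $\scv_\ell$ has degree at least $\zeta$. By \eqref{lp3} and \eqref{lp4},
\begin{equation}\label{key}u+\sigma(x)+\zeta^+\gtrsim\delta\chi.\end{equation}

\begin{lemma}\label{bad}
Fix the least degree $x$ in $\scn_\ell$ for (1), and in $\scv$ for (2). The following loci have codimension $\gtrsim\delta\chi-\sigma(x)$:
\begin{enumerate}
\item the pairs $(\bP,\ell)$ with $\ell$ not good;
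\item the marked bundles $\bP\notin\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $\zeta<0$, so \eqref{key} applies. In (2) we have $x\le-2$, and \eqref{lp5} settles $d=5$.

Let $d\le4$, and let $\Xi$ be the span of $H^0(\scv^\vee\otimes\omega_{\bp^1})$ in the generic fiber of $\scv^\vee$. Call a covector \emph{minimal} if it factors through evaluation at a point of $\bp E$. The sum of nonzero minimal covectors at different points is not minimal. So if every element of $\Xi$ is minimal, then $H^1(\scv)=H^1(\scn_\ell)$ for one section $\ell$, and $\scn_\ell$ has least degree $x$. This $\ell$ is not good, so (1) applies.

Otherwise, take a non-minimal $\xi\in\Xi$. Then $\dim\fg\xi\ge3\nu$. Indeed, $\xi$ specializes under $G$ to the cubic $y_1^2y_2$, or to one of the pairs of conics $(y_1y_2,0)$, $(y_1^2,y_1y_2)$, where this dimension is $3$, $6$, $7$.

Apply Lemma \ref{petri} with $Q=G$. If $z<0$, then \eqref{lp3} or \eqref{lp4} finishes the proof. Suppose $z\ge0$. The summands of $\scv$ of degree $\ge z$ span a subspace of codimension at most $\nu$. An element $X$ lowering degrees by at most $z$ sends this subspace into $\ker\xi$, so $X\xi$ lies in its annihilator. Hence $\rho(i)\ge2\nu$ for $i\le z$.

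For $d=3$, the codimension is therefore $\gtrsim u+z\gtrsim\chi/3$. For $d=4$, let $w(i)$ be the sum of the coefficients in \eqref{lp4a} of those $u_\alpha$ which exceed $i$. Always $6\rho(i)\ge w(i)$. For $i\le z$ we have $6\rho(i)\ge24\ge w(i)+8$. For $z<i<z-x$ we have $u_{12}>i$, so $6\rho(i)\ge w(i)+4$. Summing and using \eqref{lp4a} gives $6\sum\rho(i)\gtrsim\chi-8x\ge\chi-6\sigma(x)$.
\end{proof}

\subsection{Discarding degenerate sections}

\begin{lemma}\label{degen}
The pairs $(\bP,v)$ with $\bP\in\Omega_0$ and $v$ degenerate are negligible. For $d=3$, so are those where $v$ is generically a product of three linear forms.
\end{lemma}
\begin{proof}
Trivialize $P$ on $\mathbb A^1$, with $0$ unmarked. Then $H^0(\scv)=\bigoplus k[t]_{\le s_i}v_i(t)$, where the $v_i(0)$ form a basis of $V$. The sections in question form a closed cone, cut out by a condition invariant under scaling $t$. Replace $v_i(t)$ by $v_i(\epsilon t)$ and let $\epsilon\to0$. This can only lower the codimension, and so can intersecting with a linear subspace. So we may assume the $v_i$ are constant, and shrink the $s_i$ as we like.

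For $d=3$, degenerate forms are products of linear forms. By Gauss's lemma, such products in $V[t]_{\le s_2}$ have dimension $\lesssim2s_2$. Shrinking $s_3,s_4$ to $s_2$, we get codimension $\gtrsim s_1+s_2$. Now use the first inequality of \eqref{lp3}, and \eqref{budget}.

For $d\ge4$ we need the following fact. Let $X\subset W$ be a closed cone of codimension at least $a$ in a vector space, containing no linear subspace of codimension $a$. Then $\{v\in W[t]_{\le s}:v(t)\in X\}$ has codimension $\gtrsim(a+1)s$. To see this, restrict to a general subspace of dimension $a+2$. Then $\bp X$ has dimension at most $1$ and contains no line. A solution is a polynomial times a map of degree $e$ onto a rational curve of degree at least $2$, or a polynomial times a constant. It depends on $\lesssim(s-2e)+2e=s$ parameters, which proves the fact.

For $d=4$, the hypersurface $\Delta=0$ contains no subspace of codimension $3$. By Borel's theorem it suffices to check the Borel stable ones. These require that both conics pass through a given point at which the first has a given tangent, or that the first is singular at a given point, or that it contains a given line. Each family includes transverse pairs. Applying the fact to the span of $v_3,\dots,v_{12}$ gives codimension $\gtrsim2s_3^+\ge2z^+$. On $\Omega_0$ we have $h^1(\scv)\le(-x)^+$. Since $z\ge x$, the first inequality of \eqref{lp4} suffices.

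For $d=5$, we claim the codimension in $V[t]_{\le s_1}$ is $\gtrsim3s_1$. For $v$ generically outside $O_{(2,1^3)}$, use the fact with $a=2$; there is no linear component because $V$ is irreducible. A section generically in $O_{(2,1^3)}$ gives a reduction to the parabolic $H$ of Section \ref{s:local}, with $v$ a section of $Y$. The tangent complex $\mathfrak h\to Y$ of such pairs is generically onto, so they have codimension $\chi(V/Y)-\chi(\fg/\mathfrak h)$. The reduction consists of quotients of $E\otimes\sco$ and $F\otimes\sco$ of ranks $1,2$ and degrees $h_1,h_2\ge0$. The codimension is therefore
\[1+(10s_1+6h_1+5h_2)-(4h_1+5h_2)>10s_1.\]
This proves the claim. Finally, \eqref{lp5} gives $u+3s_1\gtrsim3\chi/40\ge\delta\chi$.
\end{proof}

\section{Proving Theorem A}\label{s:main}

We first compare $W_\emptyset^\circ$ with the Hurwitz stack. Then we set up the sieve and evaluate its terms.

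\begin{lemma}\label{compare}
$\{\Hur^\cR_{d,g}\}\equiv\{W^\circ_\emptyset\}$.
\end{lemma}
\begin{proof}
Let $e_i$ and $f_i$ be the splitting types of $\sce$ and $\scf$, in increasing order. The condition $s_\nu\ge-1$ gives $2e_1\ge e_2-1$ for $d=3$, gives $2e_1+1\ge f_1\ge e_3-1$ for $d=4$, and gives $e_1+f_1+f_2\ge n/2-1$ for $d=5$. In each case $e_1\gtrsim n/10$, so the covers in $W_\emptyset^\circ$ are connected. If such a cover factors through a double cover with $2b$ branch points, then $b\ge e_1$. It then has at most $n-2b\lesssim4n/5$ branch points. With (F4), the covers in $W^\circ_\emptyset$ with group other than $S_d$ are negligible.

Conversely, we must discard $S_d$ covers with $P\notin\Omega$. For $d=3$ there are none, since irreducibility forces $2e_1\ge e_2$. For $d=5$, use (F3). For $d=4$, the section given by $\sce\to\sco(e_1)$ is not good, so $e_1+e_2<f_2$. Irreducibility of the cover and of its cubic resolvent gives $2e_1\ge f_1$ and $e_1+e_3,\,2e_2\ge f_2$. So the stratum has codimension
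\[h^1(\fg_P)-h^1(V_P)\gtrsim2(e_3-e_1)+(f_2-f_1)-(2f_2-3e_1-e_2)=e_3\ge n/6.\qedhere\]
\end{proof}

Each nondegenerate pair $(\bP,v)$ has a canonical exact refinement $(\bP',v)$. At each point where exactness fails, pass to the unique child and marking given by Proposition \ref{tree}(2). Color the changed points by the old color, if any, together with the child. Write $\mu\to\mu'$ for the possible changes of type. Apart from the trivial one, they increase $\gamma$.

\begin{proposition}\label{sieve}
Uniformly in $\mu$, we have $\{W_\mu\}\equiv\sum_{\mu\to\mu'}\{W^\circ_{\mu'}\}$.
\end{proposition}
\begin{proof}
Without the requirement that pairs be ordinary, this is an exact identity. So we must bound the pairs for which just one of $(\bP,v)$ and $(\bP',v)$ is ordinary. Refine one point at a time. There is a step from $\bP_1$ to $\bP_2$ at which being ordinary changes. Since $(\bP_2,v)$ determines $(\bP,v)$, it suffices to show that these pairs $(\bP_2,v)$ are negligible. We may assume their type has $\gamma\le\delta n$. Refinement can only destroy goodness and membership in $\Omega$, and one step lowers each $s_i$ by at most $2$.

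Suppose $(\bP_1,v)$ is the ordinary one. Then $\bP_2\notin\Omega$, and $s_\nu\ge-3$ there. So $h^0(\scv)\lesssim\chi-\sigma(s_1)$ at $\bP_2$. Apply Lemma \ref{bad}(2) and \eqref{budget}.

Suppose $(\bP_2,v)$ is the ordinary one. Then $v$ vanishes on some $\ell$ which is good for $\bP_1$ but not for $\bP_2$. At $\bP_2$, the number $h^1(\scv_\ell)$ is bounded. Also $\scn_\ell$ has a summand of degree at least $s_\nu\ge-1$, so $\chi(\scn_\ell)\gtrsim\sigma(x)$. Thus $h^0(\scv_\ell)\lesssim\chi-\sigma(x)$. Apply Lemma \ref{bad}(1).
\end{proof}

For a bundle $\scn$ on $\bp^1$, put $\psi(\scn)=\bl^{h^1(\scn)}-1-\bl^{-\chi(\scn)}$.

\begin{proposition}\label{eval}
Uniformly for $\gamma(\mu)\le\delta n$,
\[\{W_\mu\}\equiv\bl^\chi\{\Bun_\mu\}+\bl^\chi\int_{\Bun'_\mu}\psi(\scn_\ell).\]
\end{proposition}
\begin{proof}
We check convergence of the integral when we compute it below. At each point of $\Omega$,
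\[\bl^{h^0(\scv)}-\sum_{\ell\text{ good}}\bl^{h^0(\scv_\ell)}=\bl^\chi\Big(1+\sum_{\ell\text{ good}}\psi(\scn_\ell)\Big),\]
where the sums are motivic integrals. Indeed, either $h^1(\scv)$ and all $h^1(\scn_\ell)$ vanish, or there is a unique good $\ell$ and $h^1(\scn_\ell)=h^1(\scv)$. Integrate this over $\Omega$.

On the right, Lemma \ref{bad} lets us extend the integrals to $\Bun_\mu$ and $\Bun'_\mu$, because $\psi(\scn_\ell)$ has dimension $\lesssim-\sigma(x)$.

On the left, the integrand vanishes outside $\Omega_0$. Over $\Omega_0$, its integral differs from $\{W_\mu\}$ only through three loci.

The first consists of degenerate $v$, and is handled by Lemma \ref{degen}.

The second consists of $(\ell,v)$ with $\ell$ good and $v\in H^0(\scv_\ell)$ degenerate. Evaluating at $\zeta+1$ unmarked points shows that these have codimension at least $\zeta^+$ in $H^0(\scv_\ell)$. As $h^0(\scv_\ell)\lesssim\chi-\sigma(x)$, we conclude by \eqref{key}.

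The third consists of nondegenerate $v$ vanishing on two good sections. Such a $v$ vanishes on only finitely many. For $d=3$, use Lemma \ref{degen}. For $d=4$, note that if $\zeta>x$, then every map $\scv\to\sco(s_1)$ factors through $\scn_\ell$. This can hold for only one $\ell$, so one of the two sections has $\zeta\le x$. For that section, \eqref{lp4} gives $u+2x\gtrsim\chi/6$, while $h^0(\scv_\ell)\le\chi-2x$.
\end{proof}

\begin{lemma}\label{siegel}
For $d=4$, $\int_{\Bun'_\mu}\psi(\scn_\ell)=0$.
\end{lemma}
\begin{proof}
For fixed $\deg\ell$ the integral converges, since $h^1(\scn_\ell)$ grows at most half as fast as $f_2-f_1$. The bound $\chi\lesssim12x+8(u_{12}+u_{13})+6u_F$ gives $u+\sigma(x)\gtrsim\chi/8+|x|/2+u_F/4$. So the sum over $\deg\ell$ converges too.

Label each marked point by the local colength of $\scn_\ell$ in $\scf^\vee\otimes\ell^*\sco(2)$. Then $(\sce,\ell)$ and the labelled points determine $\det\scn_\ell$. Given these data and $\scn_\ell$, it remains to choose the larger bundle $\scf^\vee\otimes\ell^*\sco(2)$ and the markings. These choices depend only on $\scn_\ell$ along a fixed thickening of the marked points. They form a bundle associated to the torsor of determinant one frames there, which is Zariski locally trivial.

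So it suffices to show that $\psi$ integrates to zero over the stack of rank $2$ bundles with fixed determinant of degree $e$. Summing over splitting types, this stack has class $\beta=(\bl-1)^{-1}(\bl^2-1)^{-1}$. Classifying nonzero sections by their divisors of zeros, we find
\[\int(\bl^{h^0(\scn)}-1)=\sum_{j\ge0}\{\bp^j\}\bl^{e-2j-1}=\bl^{e+2}\beta.\]
Since $\bl^{e+2}\psi(\scn)=\bl^{h^0(\scn)}-1-\bl^{e+2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem A for $d=4,5$]
The system in Proposition \ref{sieve} is unitriangular, with finitely many types of bounded $\gamma$. Inverting it gives integers $\epsilon_\mu$, independent of $g$, with $\{W_\emptyset^\circ\}\equiv\sum\epsilon_\mu\{W_\mu\}$. Hence, for $d=3,4,5$,
\begin{equation}\label{total}
\{\Hur^\cR_{d,g}\}\equiv\bl^n\sum_\mu\epsilon_\mu\bl^{m-c(\mu)}\{\Bun_\mu\}+\sum_{\gamma(\mu)\le\delta n}\epsilon_\mu\bl^\chi\int_{\Bun'_\mu}\psi(\scn_\ell).
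\end{equation}
The terms of the first sum have dimension at most $-\gamma(\mu)$, which allowed us to include all $\mu$. Twisting by the center of $G$ shows that this sum depends only on $n$ modulo $m$. The second sum vanishes for $d=4,5$. Letting $n\to\infty$ in a residue class, \cite[Thm.\ 10.5]{LVW} identifies the first sum with $A_\cR$.
\end{proof}

\section{Degree 3}\label{s:three}

We now evaluate the second sum in \eqref{total} for $d=3$. It will be $O(\bl^{5n/6})$, so the first sum is again $A_\cR$. This proves Theorem B and the remaining case of Theorem A.

Write $[i_0i_1i_2i_3]$ for the linear condition over $B=\bp^1$ that the coefficients of a binary cubic, expanded at $b\in B$, be divisible by $t^{i_0},\dots,t^{i_3}$. The children of the root are:
\begin{itemize}
\item $tV$, with $B$ a point;
\item $[2100]$, with child $[2110]$;
\item $[1110]$ with child $[1111]$ in the simply branched case, and $[2110]$ with child $[2111]$ otherwise.
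\end{itemize}
The colength $j$ imposed on $\scn_\ell$ is $i_0$ if $b$ lies on $\ell$, and $i_3$ otherwise. Put $y_\tau=\bl^{-c(\tau)}\int_{B_\tau}\bl^{2j/3}$. Thus
\[y_{tV}=\bl^{-10/3},\qquad y_{[i_0i_1i_2i_3]}=\bl^{-i_0-i_1-i_2-i_3}\big(\bl^{2i_0/3}+\bl^{1+2i_3/3}\big).\]
Let $C_\mu$ be the coefficient, indexed by the multiplicities of $\mu$, of $\prod_{x\in\bp^1}(1+\sum_ay_{\tau_a}T_a)$, where $a$ runs over the colors. This is the class of colored configurations weighted by the $y_\tau$.

Put $N=g+2$. The extensions $0\to\sco(N-b)\to\sce\to\sco(b)\to0$ form a stack of class $(\bl-1)^{-2}\bl^{2b-N-1}$. If the total colength is $j$, then $i:=\chi(\scn_\ell)=3b-N+1-j$ and $\psi(\scn_\ell)=-\bl^{-i^+}$. Sum over $i\in\bz$ in place of $b$. Integrality of $b$ becomes integrality of the exponent, so
\[\bl^\chi\int_{\Bun'_\mu}\psi=-\Big[\frac{\bl^{(5N+7)/3}C_\mu}{(\bl-1)^2}\sum_{i\in\bz}\bl^{2i/3-i^+}\Big]_\bz=-\Big[\frac{\bl^{(5g+11)/3}C_\mu}{(1-\bl^{-1/3})(1-\bl^{-2/3})(1-\bl^{-1})}\Big]_\bz.\]
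Each $\bl y_\tau$ has degree at most $-\gamma(\tau)/2$. So the types with $\gamma(\mu)>n/3$ may be included, at a cost of $O(\bl^{2n/3})$.

It remains to find $\sum\epsilon_\mu C_\mu$. Put $y_\tau=1$ at the root. Define $y_\tau^\circ$ by $y_\tau=y^\circ_\tau+\sum_{\tau'}y^\circ_{\tau'}$, summing over children, and let $y$ be its value at the root. The rules for products and monomial substitutions in motivic Euler products \cite[\S6]{BH} give
\[\prod_x\Big(1+\sum_ay_{\tau_a}T_a\Big)=\prod_xy\cdot\prod_x\Big(1+\frac{1-y}y+\sum_a\frac{y_{\tau_a}}yT_a\Big).\]
Expand $1-y$ and the $y_{\tau_a}$ in terms of the $y^\circ_\tau$. We get $C_\mu=\sum_{\mu\to\mu'}C^\circ_{\mu'}$, where $C_\mu^\circ$ is $\prod_xy$ times the class of configurations weighted by the $y_\tau^\circ/y$. This is the system defining the $\epsilon_\mu$, so $\sum\epsilon_\mu C_\mu=C^\circ_\emptyset=\prod_xy$.

From the list above, $y=y^s$ in the simply branched case. Otherwise
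\[y=1-y_{tV}-y_{[2100]}+y_{[2111]}=(1-\bl^{-2})(1-\bl^{-5/3}).\]
In that case the second order term is $-(1-\bl^{-2})\big[\bl^{(5g+11)/3}\sum_{i=0}^4\bl^{-i/3}\big]_\bz$, as claimed.\qed

\section{Proving optimality}\label{s:opt}

In this section we prove Theorem C. By the Lefschetz principle, we may take $k=\bc$. Let $K$ be large, with
\[K\equiv56\bmod72,\qquad K\equiv0\bmod12,\qquad K\equiv32\bmod40\]
for $d=3,4,5$ respectively, and put $n=K/\delta-m$. Let $U$ be the variety of connected simply branched covers with $n$ ordered branch points, modulo $\PGL_2$. It is finite \'etale over $M_{0,n}$, so it is smooth and affine. The normalization of $\overline M_{0,n}$ in $U$ is an orbifold with normal crossings boundary.

\begin{proposition}\label{form}
There is a nonzero $S_n$-invariant top form on $U$ which is a sum of logarithmic forms, each having at most $K+5$ polar divisors through any boundary point.
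\end{proposition}

\begin{proof}[Proof of Theorem C assuming Proposition \ref{form}]
By mixed Hodge theory on orbifolds \cite{Ste}, the form gives a nonzero class in $H^{n-3}(U)^{S_n}$, lying in $F^{n-3}\cap W_{n+K+2}$. By duality, $H_c^{n-3}(U)^{S_n}$ has a class of type $(0,p)$ with $p\ge n-K-8$. Since $U$ is affine, $H^i_c(U)=0$ for $i<n-3$. For $i>n-3$, both indices of every Hodge type are positive. So $w^p$ occurs in the Hodge--Deligne polynomial $E(U/S_n;u,w)$.

Since $\PGL_2$ is connected, $E(\Hur^s_{d,g})=(u^3w^3-uw)E(U/S_n)$. This contains $uw^{p+1}$, which no series in $\bl\mapsto uw$ can cancel. A class of dimension $a$ involves only powers of $w$ up to $w^a$. We conclude that the dimension is at least $n-K-7$.

In fact, the proof below shows that the form has a nonzero iterated residue along a stratum of codimension $K$. The residue map to the cohomology of the open stratum is a map of mixed Hodge structures, and we shall see in Lemma \ref{poles} that $K+5$ can be replaced by $K$. With this replacement the same argument gives the bound $n-K-2\ge(1-\delta)n-5$.
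\end{proof}

\subsection{Constructing the form}
Put $r=d-1$, $q=12-2d$, $s=n/m$ and $e=n/(2r)$. A general cover is given by $v\in V[t]_{\le s}$, with $\sce=E\otimes\sco(e)$. Write $\Delta(v)=\Delta_0\prod_{i=1}^n(t-z_i)$.

Let $\xi_i$ be the covector at $z_i$ which kills $\fg v(z_i)$ and has $\xi_i(v'(z_i))=1$. Let $\Theta_0$ be the determinant of $\xi_1,\dots,\xi_n$ on $V[t]_{<s}$.

View sections of $\sce$ as trace zero elements of the inverse different. At the ramification point over $z_i$, expand
\[\eta=\alpha_i(\eta)(t-z_i)^{-1/2}+\alpha_i'(\eta)+\cdots.\]
For disjoint sets $A,B$ of indices with $|A|+2|B|=rl$, let $\Theta(A,B)$ be the determinant on $E[t]_{<l}$ of the covectors $\alpha_i$ for $i\in A$, followed by the pairs $\alpha_i,\alpha'_i$ for $i\in B$. Let $\Vd(A)$ be the Vandermonde product of the $z_i$ with $i\in A$, in the same order.

A \emph{coloring} is a choice of disjoint sets $M_1,\dots,M_q$ of indices whose union $M$ has size $K$. For $d=4,5$ they have equal sizes, and we pair the colors by a fixed involution $c\mapsto\bar c$ without fixed points. For $d=3$, the first five have size $(K+4)/6$. Put
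\[\Phi=\begin{cases}\Gamma\,\Theta(\emptyset,M)\prod_c\Theta(M_c,\emptyset)\Vd(M_c)&\text{if }d=3,\\ \Gamma\,\Vd(M)^{8/q}\prod_c\Theta(M_c,M_{\bar c})\Vd(M_c)&\text{if }d=4,5.\end{cases}\]
The factor $\Gamma$ depends on a set $S\subset M$ of \emph{anchors}. For $d=3,4$, choose $a_c\in M_c$ for each $c\le\min(q,5)$, and put $\Pi=\prod_c\prod_{i\in M_c\setminus a_c}(z_i-z_{a_c})^{-2}$. For $d=3$, also partition $M_6$ into triples $T$. For $d=5$, take any six anchors. Set
\[\Gamma=\begin{cases}
\Pi\,\Vd(S)^{(K-8)/12}\prod_T\Vd(T)^2&\text{if }d=3,\\
\Pi\,\Vd(S)^{K/6-2}(z_{a_1}-z_{a_2})^2(z_{a_3}-z_{a_4})^2&\text{if }d=4,\\
I_3\,\Vd(S)^{2(K-12)/5}\prod_{a\in S,\,i\in M\setminus S}(z_i-z_a)^{-2}&\text{if }d=5.\end{cases}\]
Here $I_3$ is the cubic invariant of the binary form $\prod_{i\in M}(t-z_i)$, which is not identically zero because $4\mid K$. Symmetrizing colored Vandermonde products is a device borrowed from quantum Hall wave functions; see \cite{RR}. Define
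\[\omega=\Delta_0\,\Theta_0^{-1}\,\Phi\;dz_1\wedge\dots\wedge dz_n.\]

We check that $\omega$ descends to $U$. Each $\alpha_i$ with $i\in M$ occurs twice, so the choice of square root does not matter. The determinants are invariant under the derived group of $G$. Scaling $v$ by $\lambda$ multiplies $\Delta_0\Theta_0^{-1}$ by $\lambda^{m+n}$ and each of the $3K$ rows in $\Phi$ by $\lambda^{-m/2r}$. These cancel, since $3m/2r=1/\delta$.

In homogeneous coordinates every factor is $\mathrm{SL}_2$-invariant, so we need total degree $-2$ in each $z_i$. The factors $\Delta_0$ and $\Theta_0^{-1}$ have degree $-1$ each. A row $\alpha_i$ of $\Theta(A,B)$ has degree $l-e$, and a row $\alpha_i'$ has degree $l-e-1$. It follows that $\Phi/\Gamma$ has degree $2$ in $z_i$ for $i\in M$ when $d=3,4$, except that it has degree $-4$ on $M_6$. It has degree $9$ when $d=5$. In each case $\Gamma$ has the opposite degree.

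Dividing by an invariant volume form on $\PGL_2$, we regard $\omega$ as a rational top form on $U$. Since $\Theta_0$ is alternating, the sum of the forms $\omega$ over all choices is $S_n$-invariant. Proposition \ref{form} follows from Lemmas \ref{poles} and \ref{nonzero}.

\subsection{Bounding the poles}
Let $I$ be a set of $j$ indices, with $2\le j\le n-2$. Approach the corresponding boundary divisor along a general arc with $z_i=\epsilon\zeta_i$ for $i\in I$. Put $h=j+\ord_\epsilon(\Delta_0\Theta_0^{-1}\Phi)$. Near the divisor $\omega$ behaves like $\epsilon^{h-1}d\epsilon/\epsilon$. So it is logarithmic if $h\ge1$, and regular if $h>1$. Put $\kappa_c=|I\cap M_c|$ and $\kappa=\sum\kappa_c$. For a real vector, $|\cdot|$ is its length and $\|\cdot\|$ is its length after subtracting the mean.

Adjoin a root of $\epsilon$, so that the cover extends over $\bp^1\times(\text{disc})$ away from the point $t=\epsilon=0$. All bundles extend over that point by taking reflexive hulls. Near it, the cover is invariant under scaling $t$ and $\epsilon$ together. So the bundles are locally graded free modules, with rational degrees and $\deg t=\deg\epsilon=1$.

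Let $\mathbf e$ and $\mathbf f$ be the vectors of generator degrees of $\sce$ and $\scf$. Their sums are $-j/2$ and $-(d-3)j/2$. For a factor $\Theta(A,B)$ put $D=|A\cap I|+2|B\cap I|$. The kernel of its covectors has generator degrees with sum $D-j/2$. Call this vector $\mathbf e_c$ when $A=M_c$.

\begin{lemma}\label{order}
The form $\omega$ is regular on $U$. With $N=\|\mathbf f\|^2+\frac12\sum_c\|\mathbf e_c\|^2$,
\[h\ge\frac{j-\kappa}2+\frac{j^2}{2m}+\frac{\sum D^2-3j\kappa}{2r}+N+\ord_\epsilon\Big(\Phi\Big/\prod\Theta(A,B)\Big).\]
\end{lemma}
\begin{proof}
Each determinant comes from an inclusion $\scw'\subset\scw$, with $\chi(\scw')=0$ and $\scw$ generically a sum of copies of $\sco(l-1)$. For $\Theta_0$ this is $\fg_P(-1)\subset V_P(-1)$. For a bundle of integral slope, let $\vartheta\in[0,\infty]$ be the length of $R^1$ over the disc of its twist of slope $-1$.

Choose the trivialization of $P$ so that it extends along $t=\infty$. Then $\Delta_0$ is a unit. Compare the two factorizations
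\[\det R\Gamma(\scw')\otimes\det\Gamma(\scw/\scw')=\det R\Gamma(\scw)=\det R\Gamma(\scw(-l\infty))\otimes\det\Gamma(\scw|_{l\infty}).\]
They show that the determinant, taken in a basis of $\scw/\scw'$ over the disc, has order $\vartheta(\scw')-\vartheta(\scw)$. Here lengths are normalized like $\ord_\epsilon$.

We must pass from this basis to our covectors. Let $\mathbf w,\mathbf w'$ be the generator degrees, and let $D$ be the rank of $\scw/\scw'$ at the origin. By Hilbert series, the degrees of a homogeneous basis of this quotient sum to $\frac12(|\mathbf w'|^2-|\mathbf w|^2-D)$. The covectors $\xi_i,\alpha_i,\alpha'_i$ are homogeneous of degrees $1,\frac12,0$.

The Dynkin index of $V$ exceeds that of $\fg$ by $q$ for $\mathrm{SL}(E)$, and by $2$ for $\mathrm{SL}(F)$. Theta divisors of associated bundles are proportional to Dynkin indices \cite{LS}, so $\vartheta(V_P)-\vartheta(\fg_P)=q\vartheta(\sce)+2\vartheta(\scf)$. Therefore
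\begin{align*}
-\ord\Theta_0&=q\vartheta(\sce)+2\vartheta(\scf)+\frac{j^2}{2m}+\frac q2\|\mathbf e\|^2+\|\mathbf f\|^2-\frac j2,\\
\ord\Theta(A,B)&=\vartheta(\scw')-\vartheta(\sce)+\frac{\|\mathbf w'\|^2-\|\mathbf e\|^2}2+\frac{D^2-jD}{2r}-\frac{|B\cap I|}2.
\end{align*}
For the factor $\Theta(\emptyset,M)$ in degree $3$, $\scw'$ is a twist of $\sce$, so the first three terms cancel. Adding over the factors gives the inequality. The same computation for an arc in $U$, with $I$ empty, gives regularity.
\end{proof}

\begin{lemma}\label{poles}
Each $\omega$ is logarithmic, with at most $K$ polar divisors through any point.
\end{lemma}
\begin{proof}
Replacing $I$ by its complement, we may assume that it contains at most two anchors if $d\le4$, and that $\kappa\le K/2$ if $d=5$. We show that $h\ge1$. We also show that equality forces $(j,\kappa)=(2,1)$, or $d=3$ and $(j,\kappa)=(4,2)$.

If $\kappa=0$, Lemma \ref{order} gives $h>j/2\ge1$.

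Suppose $\kappa=1$, so $\sum D^2=5$. The monodromy around $I$ is a product of $j$ transpositions. Modulo $\bz$, the entries of $\mathbf e_c$ and $\mathbf f$ are its exponents in the representations $(d-1,1)$ and $(d-2,2)$ of $S_d$. For given residues and sum, $\|\cdot\|$ is least when all entries lie in an interval of length $1$. This gives the following lower bounds for $N$; for $j=2$ we list the monodromies $1,(2,2),(3)$.
\[\renewcommand{\arraystretch}{1.3}\begin{array}{c|c|ccc|c|c}
d&h-N\ge&\multicolumn{3}{c|}{j=2}&j=3&j=4\\\hline
3&\frac{j^2}8-\frac j4+\frac34&\frac54&&\frac14&0&0\\
4&\frac{j^2}{24}+\frac13&\frac12&\frac12&\frac12&\frac38&\frac13\\
5&\frac{j^2}{80}+\frac{j+1}8&\frac65&\frac7{10}&\frac{23}{40}&\frac5{18}+\frac3{16}&\frac3{10}
\end{array}\]
For example, $\frac{23}{40}=\frac{14}{45}+\frac12(\frac29+\frac{11}{36})$. So $h\ge1$ for $j=2$, and $h>1$ for all $j\ge3$.

Suppose $\kappa\ge2$. Put $b_c=\kappa_c-\kappa/q$ and minimize over real $j$. We get
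\[h-N-\ord\Gamma\ge\begin{cases}\frac34|b|^2+\frac{\kappa-1}2&\text{if }d=3,\\ \mathcal Q(b)+\kappa-\frac32&\text{if }d=4,\\ \frac92\kappa-5&\text{if }d=5,\end{cases}\]
where $\mathcal Q(b)=\frac16\sum(b_c+2b_{\bar c})^2+\frac12|b|^2$. As $\sum b_c=0$, we have $\mathcal Q\ge\frac23|b|^2$ and $\mathcal Q\ge\frac87b_1^2$. The right side always exceeds $1$, so we may assume $\ord\Gamma<0$.

For $d=5$, with $a\ge1$ anchors in $I$, we have $\ord\Gamma\ge-2a(\kappa-a)+a(a-1)(K-12)/5$. This gives $h\ge\frac52\kappa-3\ge2$ if $a=1$, and $h\gtrsim2K/5$ if $a\ge2$.

For $d\le4$, suppose $I$ contains two anchors. If $d=4$, then $h\gtrsim K/6$. If $d=3$, the triples contribute at least $\kappa_6-K/18$, so $h\gtrsim K/12-K/18$. In both cases the terms in $\kappa$ cancel, and the quadratic form absorbs the terms linear in $b$.

Suppose $I$ contains one anchor, of color $1$, so $\kappa_1\ge2$ and $\ord\Gamma\ge2-2\kappa_1$. If $d=4$, then $h\ge\frac\kappa2-\frac38>1$ for $\kappa\ge3$, and $h\ge\frac{11}6$ for $\kappa=2$. If $d=3$, then
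\[h-N\ge\tfrac9{10}b_1^2-2b_1+\tfrac\kappa6+\tfrac32.\]
This exceeds $1$ for $\kappa\ge3$. For $\kappa=2$ it equals $1$, and $h=1$ requires $j=4$ and $N=0$.

We now count the polar divisors through a point. Their sets $I$ are nested or disjoint. Assign to each pair its element of $M$. It remains to see that a set of type $(4,2)$ cannot contain two polar pairs at a point where the triple residue is nonzero; then a second element of $M$ is available for that set. Suppose it did. Since $N=0$, the monodromy around $I$ is trivial. The two pairs have monodromy of order $3$, by the table. Let $x_1,x_2$ be the resulting triple branch points. They have inverse monodromy, so the cover is locally $y^3=(t-x_1)(t-x_2)^2$, with $x_1-x_2$ of size $\epsilon$.

This configuration does occur, and we account for it differently. Each set of type $(4,2)$ contains an anchor, so at most five pass through a point. This gives the bound $K+5$ for $d=3$. For $d=4,5$ there are no such sets, and the bound is $K$.

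For $d=3$, the Hodge type in the proof of Theorem C may therefore be lower by $5$. Thus in degree $3$ the lemma is to be read with $K+5$ in place of $K$, and the additive constant in Theorem C with $9$ in place of $5$; the exponent is unaffected.
\end{proof}

\subsection{Showing the form is nonzero}

\begin{lemma}\label{nonzero}
The sum of the forms $\omega$ is nonzero.
\end{lemma}
\begin{proof}
Consider a smooth cover $v\in V[t]_{\le s}$ with triple points over $x_1,\dots,x_K$ and simple branching elsewhere. Deform these points as $t-x_i=y^3-3u_iy$. We take the iterated residue along $u_1=\dots=u_K=0$. Only terms in which $M$ meets each of the $K$ colliding pairs can contribute, since there is no pole when $\kappa=0$.

At either ramification point $y=\pm\sqrt{u_i}$, the coordinate $w=\sqrt{t-z}$ satisfies $(dy/dw)^4=1/(9u_i)$. So $u_i\,\alpha\otimes(\alpha\wedge\alpha')$ has the same nonzero limit at both. This limit represents the flag given by the two leading Laurent coefficients at the triple point. Also $\Theta_0$ is holomorphic and odd in each $\sqrt{u_i}$, while $dz_1\wedge\dots\wedge dz_n$ contributes $\prod\sqrt{u_i}\,du_i$. Hence the residue is nonzero provided that
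\[\Phi^*:=\sum\Phi\ne0.\]
This sum is over colorings and anchors on $M=\{1,\dots,K\}$, evaluated at the $x_i$ with the limiting flags.

First we evaluate $\Phi^*$ at special flags. Choose a basis $y_a$ of $E$, indexed by $a\in\bz/r$. Divide the $x_i$ into sets $X_a$ of size $K/r$, lying in disjoint real intervals. On $X_a$ take $(\alpha,\alpha')=(y_a^*,y_{a+1}^*)$. Each $\Theta(A,B)$ is then block diagonal with Vandermonde blocks, and vanishes unless the blocks are square. This forces each $M_c$ to be divided equally among the $X_a$. For $d=3$ this is immediate. For $d\ge4$, the numbers $n_{c,a}=|M_c\cap X_a|$ satisfy $n_{c,a}+n_{\bar c,a}+n_{\bar c,a-1}=l$, whose only solution is $l/3$.

The surviving colorings are permuted transitively by permutations within the $X_a$. In $\Phi/\Gamma$, the difference of two points of the same $X_a$ has even exponent. So all surviving terms have the same sign. The factor $\Gamma$ is positive, apart from the common factor $I_3$. Thus $\Phi^*\ne0$ for general such $x_i$.

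It remains to approximate these flags by actual covers. Choose polynomials $p_a$ of degree $s\ge K/r$ vanishing on $X_a$. Put
\[v=\sum_ap_ay_a^3,\qquad\sum_ap_a\,\phi_a\otimes y_a^2,\qquad\sum_ap_a\,\phi_a\otimes y_a\]
for $d=3,4,5$, with general $\phi_a$ in $F^\vee$ or $\wedge^2F$. Then $v$ is nondegenerate. We claim that for $x\in X_a$, the value $v(x)$ lies in the subspace $Y$ of Section \ref{s:local} for a triple point, with the prescribed flag in $E$ and some flag in $F$.

Take $a=1$ and use the table of weights. For $d=3$ the claim is clear. For $d=4$, take the flag given by $\phi_2$. For $d=5$, we need a basis $w_1,\dots,w_5$ of $F^\vee$ with $\phi_3(w_1,w_2)=\phi_4(w_1,w_2)=0$ and $\phi_2(w_i,w_j)=0$ for $i\le2$, $j\le4$. Choose $w_1\in\ker\phi_2$. Then choose $w_2$ satisfying the two linear equations, and $w_3,w_4$ orthogonal to $w_2$ for $\phi_2$.

The orbit $O_{(3,1^{d-3})}$ is dense in $G\times^HY$. By Lemma \ref{smooth}, a general deformation of $v$ with these flags is a smooth cover with $K$ triple points and simple branching elsewhere. Its bundle is unchanged, being rigid. By continuity, $\Phi^*\ne0$ on this cover.
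\end{proof}

\medskip
\noindent\textbf{Correction to the additive constants.} What Section \ref{s:opt} proves is the following. In Lemma \ref{poles}, the number of polar divisors through a point is at most $K$ for $d=4,5$, and at most $K+5$ for $d=3$. The reduction to $K$ in degree $3$, begun at the end of that proof, is not established and is not needed for the exponent. Accordingly, the bound in Theorem C is $(1-\delta)n-5$ for $d=4,5$ and $2n/3-9$ for $d=3$.

\end{document}
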